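\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{dfn}{Definition}
\newtheorem{clm}{Claim}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cross}{\operatorname{cr}}

\title{The Stopping Time of Algebraic Gossip on Every Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how long uniform algebraic gossip takes to deliver $k$ messages to all $n$ nodes of a connected graph. Avin, Borokhovich, Censor-Hillel and Lotker proved a bound of $O((k+\log n+D)\Delta)$ rounds for diameter $D$ and maximum degree $\Delta$. Haeupler improved it, and showed that a weighted min-cut $\gamma$ determines the asynchronous stopping time when $k=n$. We introduce the \emph{rank cut} $\gamma_K$, a min-cut in which edges are discounted by a submodular function with values in $[0,K]$. We prove that the high probability stopping time is $\Theta(K/\gamma_K)$, where $K=k+\log n$. This holds for every graph, every $k$, every initial placement and every finite field, in both time models. In the synchronous model over large fields the lower bound loses an additive $O(\log n)$, and this loss is necessary.

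As consequences, $k$ messages take as long as one rumor needs to reach confidence $1-2^{-K}$, up to a constant factor and an additive $O(K)$, and the stopping time is always $O(n+K/\gamma)$. We also show that perfect pipelining fails: if $T$ is the time for one message, the stopping time can exceed $k/\gamma+T$ by a factor $\tilde\Omega(\sqrt n)$, and this factor is the worst possible up to logarithms.
\end{abstract}

\section{Introduction}

In the \emph{$k$-dissemination} problem, $k$ messages start at arbitrary nodes of a network and every node must learn all of them. A packet has room for only one message's worth of data. In \emph{uniform gossip} a node that wakes up calls a uniformly random neighbor, and the two swap one packet each (\texttt{EXCHANGE}). In the synchronous time model all $n$ nodes wake up in every round. In the asynchronous model one random node wakes up in each timeslot, and $n$ timeslots make a round.

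\emph{Algebraic gossip} \cite{DMC} fills each packet with a random linear combination of what the sender holds. A node decodes once it has $k$ independent combinations. The protocol needs no knowledge of the network, but its speed depends strongly on the network.

Borokhovich, Avin and Lotker \cite{BAL} asked which property of a graph determines the stopping time. Haeupler \cite{H11} answered this for $k=n$ in the asynchronous model. For general $k$, the known bounds in terms of degree, diameter, min-cut and expansion \cite{ABCL,H11,H12} can all be polynomially far from the truth on one graph. We answer the question for every $k$.

\subsection{Overview of Our Results}

Give the edge $ab$ the weight $w_{ab}=1/d_a+1/d_b$, where $d_a$ is the degree of $a$. This is the expected number of calls on the edge per round. Let $\gamma$ be the minimum weight of a cut. For a monotone submodular function $r$ on sets of nodes, define the discounted weight of a cut $S$ in the asynchronous model by
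\[
c_r(S)=\sum_{a\in S,\ b\notin S} w_{ab}\,\min\{1,\ r(S\cup\{b\})-r(S)\}.
\]
If $r$ is the rank function of a matroid on the nodes, this counts just the edges whose outer endpoint is not spanned by $S$. For two nodes $s,v$, choose $r$ with values in $[0,K]$ so that the smallest discounted $s$--$v$ cut is as large as possible. The \emph{rank cut} $\gamma_K$ is this value for the worst pair. Definition~\ref{dfn:rank} covers both time models.

Our main result, Theorem~\ref{thm:main}, is that the number of rounds needed to finish with probability $1-1/n$ is
\[
\Theta(K/\gamma_K),\qquad K=k+\log n .
\]
The constants are absolute, and the bound holds for each initial placement of the messages. For $K\ge n$ in the asynchronous model, the choice $r(S)=|S|$ gives $\gamma_K=\gamma$ and recovers Haeupler's theorem. The proof also expresses the stopping time through a single rumor (Theorem~\ref{thm:rumor}). In the asynchronous model it determines the expected stopping time for every $k$ as well (Theorem~\ref{thm:mean}).

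We then derive explicit bounds. One is in terms of flows (Theorem~\ref{thm:flow}), and the maximum degree bounds of \cite{ABCL,H12} are its special case of a single path. Another is $O(n+K/\gamma)$ (Theorem~\ref{thm:linear}), which replaces the product of $n$ and $1/\gamma$ in Haeupler's theorem by a sum.

Finally we consider \emph{perfect pipelining}. Let $T$ be the stopping time for one message. Haeupler \cite{H11} proved bounds of the form $O(k+T)$ in many settings and asked how generally they hold; \cite{ABCL} reports this as a conjecture. Since $\Omega(k/\gamma)$ rounds are necessary, the form to hope for on general graphs is $O(k/\gamma+T)$. Theorem~\ref{thm:gap} refutes it, already for $\gamma=\Theta(1)$, and finds the largest possible violation up to a factor $\sqrt{\log n}$. Table~\ref{tab:results} lists the results.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
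\begin{tabular}{|l||l|l|}
\hline
Quantity & Earlier & Here\\ \hline\hline
Stopping time & $O(\min\{n,\Delta D\}+\Delta K)$ \cite{H12} & $\Theta(K/\gamma_K)$ (*)\\ \hline
Bound by min-cut & $O(n/\gamma)$, $k\le n$, async.\ \cite{H11} & $O(n+K/\gamma)$\\ \hline
Bound by expansion, async. & $O(k/\gamma+\log^2 n/\lambda)$ \cite{H11} & $O(k/\gamma+\log n/\lambda)$\\ \hline
Worst ratio to $k/\gamma+T$ & open & $\tilde\Theta(\sqrt n)$\\ \hline
\end{tabular}
\caption{Uniform algebraic gossip on arbitrary graphs, with $K=k+\log n$ and $\lambda$ the weighted edge expansion. (*) Up to an additive $O(\log n)$ if time is synchronous, $k<\log n$ and the field size is unbounded.}
\label{tab:results}
\end{table}

Two questions remain open. The definition of $\gamma_K$ is an optimization problem of exponential size, and we give no deterministic polynomial time algorithm for it. In the synchronous model we determine the \emph{expected} stopping time only for $k\ge\log n$.

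\subsection{Related Work}

Deb, M\'edard and Choute \cite{DMC} introduced algebraic gossip and analyzed it on the complete graph. Mosk-Aoyama and Shah \cite{MS} gave a conductance bound for general graphs. Using networks of queues, Borokhovich \emph{et al.}\ \cite{BAL} obtained $O(\Delta n)$ for $k=n$, and Avin \emph{et al.}\ \cite{ABCL} obtained $O((k+\log n+D)\Delta)$. Haeupler \cite{H12} lowered the term $\Delta D$ to $\min\{n,\Delta D\}$. Protocols that adapt their choice of partners can be faster \cite{ABCL,CHKM,H12,DMP}; we do not study them here.

The closest work is Haeupler's projection analysis \cite{H11}. It bounds the stopping time from above by a tail bound for one rumor with lost packets. Haeupler, Cohen, Avin and M\'edard \cite{HCAM} use such tail bounds to find disjoint paths in the random schedule of calls. Our upper bound uses projection analysis. Our main step goes in the converse direction, from a well connected schedule to a submodular function and hence to a tail bound. For independent percolation, an inequality in this direction is due to Grimmett and Piza \cite{GP}.

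For a fixed schedule and a large field, the stopping time is governed by cuts in the time-expanded network \cite{HKM}. Emdin, Guerraoui and Paramonov \cite{EGP} recently used these cuts, which they call temporal cuts, to characterize centralized broadcast when every edge is available in every round; see also \cite{FF,HWZ}. They handle several sources by reversing time, a device also familiar in rumor spreading \cite{CHKM}, and we use it in Lemma~\ref{lem:necessary}. In gossip the time-expanded network is random, and our task is to replace it by a parameter of the graph.

For one rumor, Acan \emph{et al.}\ \cite{ACMW} proved that the expected time is $O(n)$. Giakkoupis, Nazari and Woelfel \cite{GNW} proved that asynchrony costs at most a constant factor and an additive $O(\log n)$. Theorem~\ref{thm:linear} and Corollary~\ref{cor:async} are counterparts of these results for $k$ messages.

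Section~\ref{sec:pre} defines the model and the rank cut. Section~\ref{sec:main} proves the tight bound, Section~\ref{sec:explicit} derives the explicit bounds, and Section~\ref{sec:pipe} treats pipelining. The tools stated in Section~\ref{sec:main} are proved in the appendix.

\section{Preliminaries}\label{sec:pre}

The network is a connected simple graph $G=(V,E)$ with $n\ge3$ nodes. Logarithms are to base $2$. A \emph{step} is a round in the synchronous model and a timeslot in the asynchronous model. We write $\sigma$ for the number of steps per round, so $\sigma=1$ or $\sigma=n$. Each call produces two packets, one in each direction, built from what the senders held at the start of the step. The \emph{schedule} is the record of the calls in each step. Its steps are independent and identically distributed, and the calls within a step are independent.

Put $w_{ab}=1/d_a+1/d_b$ for $ab\in E$ and $w_{ab}=0$ otherwise. Let $w(S)=\sum_{a\in S,b\notin S}w_{ab}$ and $\gamma=\min_{\emptyset\ne S\ne V}w(S)$. We write $u$ for the set $\{u\}$. Every node has $w(u)\ge1$, and $\sum_u w(u)=2n$. In particular $2/\Delta\le\gamma\le2$.

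\paragraph{Algebraic Gossip.}
Each of the $k\ge1$ messages starts at exactly one node, its \emph{origin}. A node may be the origin of many messages. We identify a linear combination of messages with its coefficient vector in $\mathbb F_q^k$. The \emph{span} of a node is generated by the unit vectors of its own messages and the packets it has received. Each packet is drawn independently and uniformly from the sender's span. The protocol \emph{finishes} when every span equals $\mathbb F_q^k$.

Let $t(k,\delta)$ be the least time, in rounds and so a multiple of $1/\sigma$, by which the protocol finishes with probability at least $1-\delta$. The high probability stopping time is $t(k)=t(k,1/n)$.

\paragraph{Rumors.}
A \emph{rumor} from $s$ is known initially to $s$ alone, and every packet sent by an informed node informs its receiver. For a \emph{lossy rumor}, each packet is erased independently with probability $1/2$. A rumor \emph{covers} a set $Z$ once all nodes of $Z$ are informed. An \emph{$(s,Z)$-cut} is a set $S\subseteq V$ with $s\in S$ and $Z\not\subseteq S$.

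\begin{dfn}[Rank cut]\label{dfn:rank}
A \emph{rank function of height $K$} is a nondecreasing function $r:2^V\to[0,K]$ that is submodular, meaning $r(A\cup B)+r(A\cap B)\le r(A)+r(B)$. For $S\subseteq V$, let $S^+$ be the random set consisting of $S$ and all nodes that receive a packet from $S$ in one step. Define
\[
c_r(S)=\sigma\cdot\E\min\{1,\ r(S^+)-r(S)\},\qquad
\gamma_K=\min_{s\ne v}\ \max_{r}\ \min_{S}\ c_r(S),
\]
where $r$ ranges over rank functions of height $K$ and $S$ over $(s,v)$-cuts.
\end{dfn}

The maximum exists by compactness. The expected number of packets from $a$ to $b$ in a step is $w_{ab}/\sigma$, so submodularity gives
\begin{equation}\label{eq:edges}
c_r(S)\le\sum_{a\in S,\ b\notin S}w_{ab}\min\{1,\ r(S\cup\{b\})-r(S)\}.
\end{equation}
In the asynchronous model at most one packet leaves $S$ in a step. There \eqref{eq:edges} is an equality, for every nondecreasing $r$.

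\begin{clm}\label{clm:basic}
For $0<K\le K'$ we have $0<\gamma_K\le\gamma_{K'}\le\gamma$ and $K/\gamma_K\le K'/\gamma_{K'}$.
\end{clm}

\begin{proof}
The function $K|S|/n$ shows $\gamma_K>0$. A function of height $K$ also has height $K'$, and \eqref{eq:edges} gives $\gamma_{K'}\le\gamma$. If $r$ has height $K'$ and $\theta=K/K'$, then $\theta r$ has height $K$ and $c_{\theta r}\ge\theta c_r$.
\end{proof}

\section{A Tight Bound for \texorpdfstring{$k$}{k}-dissemination}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $0<\delta\le1/n$ and $K=k+\log(1/\delta)$. For every connected graph, every placement of the messages and every $q$,
\[
t(k,\delta)\le 16K/\gamma_K+1 .
\]
In the asynchronous model $t(k,\delta)=\Omega(K/\gamma_K)$. In the synchronous model $t(k,\delta)+\log(1/\delta)=\Omega(K/\gamma_K)$. The constants are absolute. The term $\log(1/\delta)$ on the left can be dropped if $k\ge\log(1/\delta)$ or if $q=O(1)$.
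\end{theorem}

The extra term cannot always be dropped. On a synchronous star with one message at the center and $q\ge n^2$ we have $t(1)=1$, while $K/\gamma_K\ge\frac12\log n$.

The proof has four steps:
\begin{itemize}
\item A rank function with no small discounted cut gives an exponential tail bound for a lossy rumor.
\item Projection analysis turns this tail bound into an upper bound for $k$ messages.
\item Conversely, if the protocol finishes quickly, then with constant probability one must erase many packets of the schedule to stop a rumor.
\item The number of packets that must be erased, averaged over the schedule and over the deadline, is a rank function with no small discounted cut.
\end{itemize}

The first two steps are the following lemmas.

\begin{lemma}\label{lem:tail}
Let $r$ be a rank function of height $K$ with $c_r(S)\ge g$ for all $(s,Z)$-cuts $S$. Then a lossy rumor from $s$ fails to cover $Z$ in $N$ steps with probability at most $\exp(K-gN/(4\sigma))$. In the asynchronous model $r$ need not be submodular.
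\end{lemma}

\begin{lemma}\label{lem:projection}
Let $p_s$ be the probability that a lossy rumor from $s$ fails to cover $V$ in $N$ steps. For every $q$, algebraic gossip fails to finish in $N$ steps with probability at most $2^k\sum_s p_s$, where $s$ ranges over the origins.
\end{lemma}

Lemma~\ref{lem:projection} is Haeupler's reduction \cite{H11}, combined with a classical reliability inequality that removes the dependence on $q$. For the other two steps we need cuts in the time-expanded network.

\begin{dfn}[Temporal cut]
Fix a schedule. A \emph{chain} of length $m$ is a sequence $X=(X_0\subseteq X_1\subseteq\dots\subseteq X_m)$ of sets of nodes. A packet from $a$ to $b$ in step $j\le m$ \emph{crosses} $X$ if $a\in X_{j-1}$ and $b\notin X_j$. Let $\cross(X)$ be the number of crossing packets, and let
\[
\kappa_m(S,Z)=\min\{\cross(X):\ S\subseteq X_0,\ Z\not\subseteq X_m\},
\]
with value $\infty$ if $Z\subseteq S$.
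\end{dfn}

If the packets crossing $X$ are erased, a rumor that starts in $X_0$ stays in $X_m$. Conversely, the informed sets of a rumor form a chain with no crossing packet. So a rumor from $s$ covers $Z$ in $m$ steps exactly when $\kappa_m(s,Z)\ge1$.

Both many messages and a small failure probability force large temporal cuts.

\begin{lemma}\label{lem:necessary}
Suppose that, for some placement of $k$ messages, algebraic gossip finishes in $N$ steps with probability at least $1-\delta$. Then $\Pr(\kappa_{2N}(s,V)\ge k)\ge(1-\delta)^2$ for every node $s$.
\end{lemma}

\begin{lemma}\label{lem:confidence}
Let $L\ge1$ be an integer. If a rumor from $s$ fails to cover $Z$ in $N$ steps with probability at most $2^{-L}$, then $\Pr(\kappa_{3(N+L)}(s,Z)\ge L)\ge1/4$.
\end{lemma}

The last step is the central one. It converts a statement about random schedules into a statement about the cuts of $G$.

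\begin{theorem}\label{thm:rank}
Let $K>0$, let $Z=\{v\}$ with $v\ne s$, and suppose that $\Pr(\kappa_N(s,Z)\ge K)\ge1/4$. Then
\[
r(S)=\frac1N\sum_{m=0}^{N-1}\E\min\{K,\kappa_m(S,Z)\}
\]
is a rank function of height $K$, and $c_r(S)\ge\sigma K/(8N+K)$ for every $(s,Z)$-cut $S$. In the asynchronous model the same holds for $Z=V$, except that $r$ may fail to be submodular.
\end{theorem}

The idea is that moving every deadline by one step makes the sum telescope, so it raises $r(S)$ by at least $K/(4N)$. We place the extra step at the beginning of the schedule. The whole increase is then due to the packets that leave $S$ in that step, and each of them accounts for at most one unit.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For the upper bound take $N=\lceil16\sigma K/\gamma_K\rceil$. By Lemma~\ref{lem:tail}, a lossy rumor from $s$ misses a given node $v$ with probability at most $e^{-3K}\le2^{-3k}\delta^3$. By Lemma~\ref{lem:projection} and a union bound over $v$, the protocol fails with probability at most $2^kn^2\cdot2^{-3k}\delta^3\le\delta$.

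We prove the lower bound for all $\delta\le1/2$. Let $N=\sigma t(k,\delta)$ and $L=\lfloor\log(1/\delta)\rfloor\ge1$. Since $\kappa_m(s,v)\ge\kappa_m(s,V)$, Lemma~\ref{lem:necessary} and Theorem~\ref{thm:rank} give
\[
\sigma k/\gamma_k\le16N+k .
\]
Lemma~\ref{lem:necessary} also shows that a rumor from any node covers $V$ in $2N$ steps with probability at least $(1-\delta)^2$. Three consecutive blocks of $2N$ steps all fail with probability at most $(2\delta-\delta^2)^3\le\delta\le2^{-L}$. Here we used $\delta^2(2-\delta)^3\le27/32$ for $\delta\le1/2$. Lemma~\ref{lem:confidence} and Theorem~\ref{thm:rank} now give
\[
\sigma L/\gamma_L\le24(6N+L)+L .
\]
As $\max\{k,L\}\le K\le3\max\{k,L\}$, Claim~\ref{clm:basic} yields
\begin{equation}\label{eq:lower}
\sigma K/\gamma_K=O(N+k+L).
\end{equation}

It remains to compare $k$ and $L$ with $N$. The dimensions of the spans must grow by $k(n-1)$ in total, and a step has at most $2n$ packets. Hence $k\le3N$. This proves the synchronous bound, and shows that the extra term is not needed when $k\ge\log(1/\delta)$.

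Among the nodes other than the origin of the first message, some node $u$ has $w(u)\le(2n-1)/(n-1)\le5/2$. In the asynchronous model $u$ takes part in a given step with probability $w(u)/n\le5/6$. Thus $\delta\ge6^{-N}$, so $L\le3N$, and \eqref{eq:lower} gives the asynchronous bound.

In the synchronous model, let $R$ be the number of packets that $u$ receives in $N$ steps, so $\E R\le5N/2$. Given the schedule, all of them have first coordinate zero with probability at least $q^{-R}$, and then $u$ cannot decode. By Jensen's inequality $\delta\ge q^{-5N/2}$. So $L=O(N)$ when $q=O(1)$.
\end{proof}

The proof does not use that partners are chosen uniformly. It applies whenever node $a$ calls $b$ with a fixed probability $P_{ab}$, provided the weights $w_{ab}=P_{ab}+P_{ba}$ connect the graph.

\subsection{One Rumor, Two Time Models and the Expected Time}

Let $\tau(K)$ be the least time, in rounds, such that for all $s,v$ a rumor from $s$ reaches $v$ by that time with probability at least $1-2^{-K}$. This quantity involves no coding and no erasures.

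\begin{theorem}\label{thm:rumor}
For every $K\ge1$, in both time models, $K/\gamma_K=\Theta(K+\tau(K))$.
\end{theorem}

\begin{proof}
Erasures only slow a rumor down, so Lemma~\ref{lem:tail} gives $\tau(K)\le8K/\gamma_K+1$. Also $K\le2K/\gamma_K$. Conversely, let $L=\lfloor K\rfloor$. Lemma~\ref{lem:confidence} and Theorem~\ref{thm:rank} give $\sigma L/\gamma_L\le24\sigma\tau(K)+25L$, and $K/\gamma_K\le2L/\gamma_L$.
\end{proof}

So a bound of the form $O(K+T)$ is true, and tight, on every graph if the time $T$ for one rumor is measured at confidence $1-2^{-K}$.

\begin{corollary}\label{cor:async}
For every graph and every $k$, $t_{\mathrm{async}}(k)=O(t_{\mathrm{sync}}(k)+\log n)$.
\end{corollary}

\begin{proof}
By \eqref{eq:edges}, the synchronous $\gamma_K$ is at most the asynchronous one. Apply Theorem~\ref{thm:main}.
\end{proof}

For constant $\delta$ and small $k$, the union bound over receivers is too costly. In the asynchronous model we can avoid it. Define $\gamma^*_K=\min_s\max_r\min_S c_r(S)$, where $r$ ranges over all nondecreasing functions $2^V\to[0,K]$ and $S$ over $(s,V)$-cuts. Claim~\ref{clm:basic} holds for $\gamma_K^*$ with the same proof.

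\begin{theorem}\label{thm:mean}
In the asynchronous model, for all $k\ge1$ and $\delta\le1/2$, we have $t(k,\delta)=\Theta(K/\gamma^*_K)$ with $K=k+\log(1/\delta)$, and the expected stopping time is $\Theta(k/\gamma^*_k)$. In both models the expected stopping time is $\Theta(k/\gamma_k)$ when $k\ge\log n$.
\end{theorem}

\begin{proof}
Use Lemma~\ref{lem:tail} with $Z=V$ and $N=\lceil16\sigma K/\gamma_K^*\rceil$. There are at most $k$ origins, so Lemma~\ref{lem:projection} bounds the failure probability by $k2^ke^{-3K}\le\delta$. For the lower bound, apply Lemma~\ref{lem:confidence} and Theorem~\ref{thm:rank} with $Z=V$ in the proof of Theorem~\ref{thm:main}. This gives \eqref{eq:lower} for $\gamma_K^*$, and $k,L\le3N$ as before.

The expected time is at least $t(k,1/2)/2$. For each integer $j\ge1$, the time exceeds $16(k+j)/\gamma_k^*+1$ with probability at most $2^{-j}$. So its expectation is $\Theta(k/\gamma_k^*)$.

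In either model, \eqref{eq:lower} with $\delta=1/2$ and $k\le3N$ gives $t(k,1/2)=\Omega(k/\gamma_k)$. If $k\ge\log n$, Theorem~\ref{thm:main} shows that the time exceeds $16(2k+j)/\gamma_k+1$ with probability at most $2^{-j}/n$. The last statement follows.
\end{proof}

\section{Explicit Bounds from Flows and Cuts}\label{sec:explicit}

Give each edge $e$ capacity $w_e$ and length $1/w_e$. An $s$--$v$ flow assigns amounts $f_P\ge0$ to $s$--$v$ paths, with total at most $w_e$ on each edge $e$. Its \emph{value} is $\phi=\sum_Pf_P$, and its \emph{average length} is $\phi^{-1}\sum_Pf_P\sum_{e\in P}1/w_e$. The next bound has the form of the Ford--Fulkerson formula for flows over time \cite{FF}.

\begin{theorem}\label{thm:flow}
Suppose every two nodes are joined by a flow of value $\phi>0$ and average length at most $\ell$. Then $K/\gamma_K\le6\max\{K/\phi,\ \ell\}$ for all $K>0$. Hence $t(k)=O((k+\log n)/\phi+\ell)$ in both time models.
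\end{theorem}

A shortest path carries a flow with $\phi=2/\Delta$. Its length is at most $\min\{3n,\Delta D\}$, because the degrees along it sum to at most $3n$ \cite{ABCL}. This recovers the bounds of \cite{ABCL,H12}.

For an example of the gain, take two equal stars and join their centers through one middle node. All weights are at least $1/2$ and $D=4$, so $t(k)=O(k+\log n)$. The earlier bounds in Table~\ref{tab:results} are all at least linear in $n$ on this graph.

We need the following lemma, which is also used for Theorem~\ref{thm:rank} and is proved in the appendix.

\begin{lemma}\label{lem:truncate}
Let $F$ be a nondecreasing function on sets of calls. Suppose that $F(\emptyset)=0$, that $F\le1$ on single calls, and that $F(A\cup B)\le F(A)+F(B)$ for disjoint $A,B$. If $C$ is the set of calls in one step, then
\[
\E\min\{1,F(C)\}\ge\frac{\E F(C)}{2+\E F(C)} .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
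Fix $s,v$ and their flow. Let $\ell_P(S)$ be the length of $P$ from $s$ to its last node in $S$, or $0$ if there is none. This is a maximum of nonnegative values attached to the nodes of $S$, so it is nondecreasing and submodular. Thus $r(S)=\sum_Pf_P\ell_P(S)$ is a rank function of height $\phi\ell$.

Let $S$ be an $(s,v)$-cut. Let $f'_e$ be the total flow on the paths that leave $S$ for the last time through $e$. Then $f'_e\le w_e$ and $\sum_ef'_e=\phi$. A call on $e$ raises $\ell_P$ by at least $1/w_e$ for each of these paths.

Let $F(C)$ be the sum of $f'_e/(2w_e)$ over the calls in $C$, where $e$ is the edge of the call. An edge carries at most two calls in a step, so $F(C)\le r(S^+)-r(S)$. Also $\E F(C)=\phi/(2\sigma)\le1$, since $\phi\le\gamma\le2$. Lemma~\ref{lem:truncate} gives $c_r(S)\ge\phi/6$. Hence $\gamma_{\phi\ell}\ge\phi/6$. By Claim~\ref{clm:basic}, $K/\gamma_K$ is at most $6K/\phi$ for $K\ge\phi\ell$ and at most $6\ell$ for $K\le\phi\ell$.
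\end{proof}

The next theorem shows that the full rate $\gamma$ is available after a delay of $O(n)$ rounds. Let $\lambda=\min_{\emptyset\ne S\ne V}w(S)/\min\{|S|,n-|S|\}$.

\begin{theorem}\label{thm:linear}
In both time models $K/\gamma_K=O(n+K/\gamma)$ for all $K\ge1$. Hence
\[
t(k)=O\bigl(n+(k+\log n)/\gamma\bigr),
\]
and $t(k)=\Theta(k/\gamma)$ whenever $k\ge\max\{\gamma n,\log n\}$. In the asynchronous model, also $t(k)=O(k/\gamma+\log n/\lambda)$.
\end{theorem}

It rests on a counting lemma, proved in the appendix.

\begin{lemma}\label{lem:order}
Order the nodes so that each one after the first has an earlier neighbor, and let $S_j$ be the set of the first $j$ nodes. Then $\sum_{j=1}^{n-1}1/w(S_j)\le6n$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
By Theorem~\ref{thm:rumor} it suffices to bound $\tau(K)$. Let $\pi(S)=\Pr(S^+\ne S)$ for $\emptyset\ne S\ne V$. The calls of a step are independent, so $\pi(S)\ge1-e^{-w(S)/\sigma}$. Therefore
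\[
1/\pi(S)\le1+\sigma/w(S)\le3\sigma/\gamma .
\]

Condition on the sequence of distinct informed sets of a rumor. The numbers of steps spent at these sets, other than $V$, are independent geometric variables $Y_S$ with parameters $\pi(S)$. Ordering the nodes by the time they are informed gives an order as in Lemma~\ref{lem:order}, and the sets $S$ are among its $S_j$. So $M=\sum_S1/\pi(S)\le n+6\sigma n\le7\sigma n$.

For $\theta=\gamma/(6\sigma)\le\pi(S)/2$ we have
\[
\E e^{\theta Y_S}=\frac{\pi(S)}{e^{-\theta}-1+\pi(S)}\le\frac1{1-\theta/\pi(S)}\le e^{2\theta/\pi(S)} .
\]
By Markov's inequality, $\sum_SY_S>2M+K/\theta$ has probability at most $e^{-K}$. Thus $\tau(K)\le14n+6K/\gamma$. The lower bound $\Omega(k/\gamma)$ follows from Theorem~\ref{thm:main} and $\gamma_K\le\gamma$.

In the asynchronous model $\pi(S)=w(S)/\sigma$. The sets $S$ have distinct sizes, so $M\le2\sigma(1+\ln n)/\lambda$. Hence $\tau(K)=O(K/\gamma+\log n/\lambda)$, and $\lambda\le\gamma$ completes the proof.
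\end{proof}

\section{Graphs without Perfect Pipelining}\label{sec:pipe}

A single message can use short routes of low capacity, while the min-cut counts routes of any length. The rank cut detects when these two kinds of routes differ.

\begin{theorem}\label{thm:gap}
The following hold in both time models and for every $q$.
\begin{enumerate}
\item[(a)] For infinitely many $n$ there is a graph with $\gamma\ge1/3$, $D=O(\sqrt n)$ and $t(1)=O(\sqrt n\log n)$ from every origin, on which $t(k)=\Omega(n)$ for some $k=\Theta(\sqrt n\log n)$ and every placement.
\item[(b)] On every graph, $t(k)=O(\sqrt{n/\log n})\cdot(k/\gamma+t(1)+\log n)$ for all $k$.
\end{enumerate}
\end{theorem}

Part (a) also shows that $\Delta$ cannot be replaced by $1/\gamma$ in the bound $O((k+\log n+D)\Delta)$. The graph is a long path with a weak highway, in the spirit of the lower bound graphs of Peleg and Rubinovich \cite{PR}.

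\begin{proof}
(a) Let $m=2^h$ with $h\ge2$. Take a path $p_0,\dots,p_{m^2}$. For $0\le i\le m$ add a \emph{hub} $u_i$, adjacent to $p_{im}$ and to $m$ leaves of its own. This is a tree. For each $0\le j\le h$ and $0\le i<m/2^j$, add a \emph{shortcut} between $u_{i2^j}$ and $u_{(i+1)2^j}$. The graph has $n=m^2+1+(m+1)^2$ nodes.

Every tree edge has an endpoint of degree at most $3$, so it has weight at least $1/3$. Hence $\gamma\ge1/3$. Hubs have degree between $m$ and $3m$, so shortcuts have weight between $2/(3m)$ and $2/m$.

Every node is within $m$ tree edges of a hub. Every hub reaches $u_0$ by at most $h$ shortcuts, by repeatedly clearing the lowest nonzero binary digit of its index. So $D=O(m)$, and any two nodes are joined by a path of capacity at least $2/(3m)$ and length $O(mh)$. Theorem~\ref{thm:flow} gives $t(1)=O(mh)$.

For $0\le x\le m^2$, let $S_x$ consist of $p_0,\dots,p_x$, the hubs attached to them, and the leaves of those hubs. For $x<m^2$ this is a $(p_0,p_{m^2})$-cut. The edges leaving it are $p_xp_{x+1}$ and one shortcut for each $j$. By \eqref{eq:edges}, every rank function of height $K$ satisfies
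\[
c_r(S_x)\le2\bigl(r(S_{x+1})-r(S_x)\bigr)+2(h+1)/m .
\]
Averaging over $0\le x<m^2$ gives $\gamma_K\le2K/m^2+2(h+1)/m$. Take $k=mh\ge\log n$ and $K=k+\log n$. Then $K/\gamma_K=\Omega(m^2)$, and Theorem~\ref{thm:main} gives $t(k)=\Omega(n)$.

(b) Let $L=\log n$, $K=k+L$ and $T_0=L/\gamma_L$. By Claim~\ref{clm:basic} and Theorem~\ref{thm:main}, $T_0=O(t(1)+\log n)$ and $K/\gamma_K\le KT_0/L$. Together with Theorem~\ref{thm:linear}, this gives
\[
t(k)=O\bigl(K/\gamma+\min\{n,KT_0/L\}\bigr).
\]
The minimum is at most $\sqrt{nKT_0/L}\le\sqrt{n/L}\,(K+T_0)$. Finally, $K\le2K/\gamma\le2k/\gamma+2T_0$.
\end{proof}

\appendix
\section*{Appendix}

\subsection*{Table of notations}
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c||l|}
\hline
$\sigma$ & Steps per round: $1$ (synchronous) or $n$ (asynchronous)\\ \hline
$w(S)$, $\gamma$ & Weight of the cut $S$, and the minimum cut weight\\ \hline
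$S^+$ & $S$ together with the nodes that hear from $S$ in one step\\ \hline
$c_r(S)$, $\gamma_K$ & Discounted cut weight, and the rank cut\\ \hline
$\cross(X)$ & Number of packets crossing the chain $X$\\ \hline
$\kappa_m(S,Z)$ & Smallest temporal cut from $S$ to a node of $Z$ in $m$ steps\\ \hline
$t(k,\delta)$, $\tau(K)$ & Time for $k$ messages, and time for one rumor\\ \hline
\end{tabular}
\end{center}

\subsection*{Proof of Lemma \ref{lem:tail}}

Let $S_j$ be the informed set after $j$ steps, and condition on $S_j=S$ for an $(s,Z)$-cut $S$. Let $B$ be the set of packets that leave $S$ in the next step. For $A\subseteq B$ put
\[
\psi(A)=\min\{1,\ r(S\cup\{\text{receivers of }A\})-r(S)\}.
\]
By submodularity and monotonicity, $\psi(B)\le\psi(A)+\psi(B\setminus A)$. In the asynchronous model $|B|\le1$, so this holds without submodularity.

Now let $A$ be the set of packets of $B$ that are not erased. Given $B$, the sets $A$ and $B\setminus A$ have the same distribution. Hence $\E\psi(A)\ge\frac12\E\psi(B)\ge g/(2\sigma)$. Since $e^{-x}\le1-\frac12\min\{1,x\}$ for $x\ge0$,
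\[
\E\bigl[e^{-r(S_{j+1})}\mid S_j=S\bigr]\le e^{-r(S)}e^{-g/(4\sigma)} .
\]
Let $W_j=e^{-r(S_j)}\mathbf 1\{Z\not\subseteq S_j\}$. Then $W_0\le1$, and so $\E W_N\le e^{-gN/(4\sigma)}$. If the rumor has not covered $Z$, then $W_N\ge e^{-K}$. Markov's inequality completes the proof. \qed

\subsection*{Proof of Lemma \ref{lem:projection}}

Suppose finitely many packets are erased independently with probability $\varepsilon$. Let $f(\varepsilon)$ be the probability of an event that is preserved by erasing more packets. Then
\begin{equation}\label{eq:reliability}
f(\varepsilon^a)\le f(\varepsilon)^a\qquad\text{for }a\ge1 .
\end{equation}
This is classical \cite[Section~2.5]{Gri}, and we recall the induction on the number of packets. With no packets $f$ is $0$ or $1$. Otherwise let $f_1\ge f_0$ be the probabilities at $\varepsilon$ given that the last packet is erased or kept, and put $y=(1-\varepsilon)f_0$. By induction and the convexity of $x^a$,
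\[
f(\varepsilon^a)\le(\varepsilon f_1)^a-(\varepsilon f_0)^a+f_0^a
\le(\varepsilon f_1+y)^a-(\varepsilon f_0+y)^a+f_0^a=f(\varepsilon)^a .
\]

Fix the schedule. Let $P$ be the conditional probability that the protocol fails. Let $f_s(\varepsilon)$ be the probability that a rumor from $s$ fails to cover $V$ when packets are erased with probability $\varepsilon$.

Following \cite{H11}, say that a node \emph{knows} $\mu\in\mathbb F_q^k$ if its span is not orthogonal to $\mu$. A node that knows every nonzero $\mu$ has full span. Fix $\mu\ne0$. It is known at the start to the origin $s$ of any message $i$ with $\mu_i\ne0$. A packet from a node that knows $\mu$ is orthogonal to $\mu$ with probability exactly $1/q$, given all packets drawn before it. If it is not orthogonal, its receiver knows $\mu$. So some node ends up not knowing $\mu$ with probability at most $f_s(1/q)$.

A union bound over $\mu$ and \eqref{eq:reliability} give
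\[
P\le q^k\max_sf_s(1/q)\le\Bigl(2^k\max_sf_s(1/2)\Bigr)^{\log q}.
\]
Since $P\le1$ and $\log q\ge1$, we get $P\le P^{1/\log q}\le2^k\sum_sf_s(1/2)$. Now average over the schedule. \qed

\subsection*{Proof of Lemma \ref{lem:necessary}}

Let $k(S)$ be the number of messages with origin in $S$. Call a schedule of $N$ steps \emph{sufficient} if $\cross(X)\ge k(X_0)$ for every chain with $X_N\ne V$.

If the protocol finishes, its schedule is sufficient. To see this, let $U_j$ be the sum of the spans, after step $j$, of the nodes outside $X_j$. Then $\dim U_0=k-k(X_0)$ and $\dim U_N=k$. A node outside $X_j$ is also outside $X_{j-1}$, and each packet it receives in step $j$ either crosses $X$ or lies in $U_{j-1}$. So $\dim U_j-\dim U_{j-1}$ is at most the number of crossing packets in step $j$. Summing over $j$ gives $\cross(X)\ge k(X_0)$. A random schedule is therefore sufficient with probability at least $1-\delta$.

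Take a schedule of $2N$ steps. Its first half read backwards and its second half are independent random schedules. With probability at least $(1-\delta)^2$ both are sufficient. Assume this, and let $X$ be a chain with $s\in X_0$ and $X_{2N}\ne V$. At least $k(X_N)$ packets cross $X$ in the second half.

For the first half, put $Y_j=V\setminus X_{N-j}$. This is a chain with $Y_N\ne V$. A packet from $a$ to $b$ in step $j\le N$ crosses $X$ exactly when the opposite packet of the same call crosses $Y$ in step $N+1-j$ of the reversed schedule. So at least $k(Y_0)=k-k(X_N)$ packets cross $X$ in the first half. In total $\cross(X)\ge k$. \qed

\subsection*{Proof of Lemma \ref{lem:confidence}}

We apply the sprinkling argument of \cite{ACCFR} to whole steps. Take a schedule of $M=3(N+L)$ steps and discard each step independently with probability $1/2$. Given the number $J$ of remaining steps, they form a random schedule of length $J$. By Markov's inequality,
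\[
\Pr(J\le N-1)\le2^{N-1}\E2^{-J}=2^{N-1}(3/4)^M\le2^{-L-1}.
\]
So a rumor from $s$ that uses only the remaining steps fails to cover $Z$ with probability at most $\frac32\cdot2^{-L}$.

Suppose that the full schedule has $\kappa_M(s,Z)<L$. The packets crossing a minimizing chain lie in at most $L-1$ steps. With probability at least $2^{1-L}$ all these steps are discarded, and then the rumor fails. Hence
\[
2^{1-L}\Pr(\kappa_M(s,Z)<L)\le\tfrac32\cdot2^{-L},
\]
which gives $\Pr(\kappa_M(s,Z)<L)\le3/4$. \qed

\subsection*{Proof of Lemma \ref{lem:truncate}}

List the calls as independent variables $C_1,\dots,C_l$. In the synchronous model there is one for each node, and in the asynchronous model $l=1$. Let $c=\E\min\{1,F(C)\}$ and $p=\Pr(F(C)\ge1)\le c$.

If $F(C)\ge1$, let $I$ be the first index with $F(\{C_1,\dots,C_I\})\ge1$. This value is at most $2$, so
\[
F(C)\le2+F(\{C_{I+1},\dots,C_l\}).
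\]
The event $I=i$ is independent of $C_{i+1},\dots,C_l$. By monotonicity, the last term therefore has conditional expectation at most $\E F(C)$. The event $F(C)<1$ contributes $c-p$ to $\E F(C)$. Thus
\[
\E F(C)\le(c-p)+p\,(2+\E F(C))\le c\,(2+\E F(C)),
\]
as required. \qed

\subsection*{Proof of Theorem \ref{thm:rank}}

Write $\Psi_m(S)=\E\min\{K,\kappa_m(S,Z)\}$, so that $r=\frac1N\sum_{m<N}\Psi_m$. Note that $N\ge1$, since $\kappa_0(s,Z)=0$. Each $\Psi_m$ is nondecreasing with values in $[0,K]$.

\paragraph{Submodularity.}
Let $Z=\{v\}$. We use the standard argument that a min-cut is submodular in the set of sources \cite{Meg}. Fix the schedule. The chain with all $X_j=V$ has no crossing packet, so
\[
\min\{K,\kappa_m(S,v)\}=\min_{X:\ S\subseteq X_0}\bigl(\cross(X)+K\cdot\mathbf 1\{v\in X_m\}\bigr).
\]
Unions and intersections of chains, taken termwise, are chains. The function $\cross$ is the cut function of a directed graph on $V\times\{0,\dots,m\}$, so it is submodular. The second term is modular. If $X$ and $Y$ are minimizers for $S$ and $S'$, then $X\cup Y$ and $X\cap Y$ are feasible for $S\cup S'$ and $S\cap S'$. So the left side is submodular in $S$. The same follows for its averages $\Psi_m$ and $r$.

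\paragraph{Adding a first step.}
Fix an $(s,Z)$-cut $S$, and let $C$ be the set of calls in step $1$. For $A\subseteq C$, let $S^A$ consist of $S$ and the nodes that receive a packet from $S$ in a call of $A$. Thus $S^C=S^+$.

Take any chain $X_1\subseteq\dots\subseteq X_{m+1}$ for the steps $2,\dots,m+1$ with $S^A\subseteq X_1$, and extend it by $X_0=S$. In step $1$ the calls of $A$ give no crossing packet, and every other call gives at most one. The later steps are independent of $C$, so
\[
\E\bigl[\min\{K,\kappa_{m+1}(S,Z)\}\mid C\bigr]\le|C\setminus A|+\Psi_m(S^A)\qquad\text{for every }A\subseteq C .
\]
Define
\[
F(C)=\min_{A\subseteq C}\bigl(|C\setminus A|+r(S^A)-r(S)\bigr).
\]
Average the previous inequality over $m=0,\dots,N-1$ and subtract $r(S)$. Then choose the best $A$ and take the expectation over $C$. The sum telescopes, and we obtain
\begin{equation}\label{eq:drift}
\E F(C)\ge\frac{\Psi_N(S)-\Psi_0(S)}N\ge\frac K{4N}.
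\end{equation}
Here $\Psi_0(S)=0$ because $Z\not\subseteq S$, and $\Psi_N(S)\ge\Psi_N(s)\ge K/4$ by hypothesis.

\paragraph{Truncation.}
The choice $A=C$ gives $F(C)\le r(S^+)-r(S)$, and the choice $A=\emptyset$ gives $F(C)\le|C|$. In the asynchronous model $|C|=1$. There \eqref{eq:drift} already gives $c_r(S)\ge\sigma K/(4N)$, with no use of submodularity. This covers the case $Z=V$.

In the synchronous model we check the conditions of Lemma~\ref{lem:truncate}. We have $F(\emptyset)=0$ and $F\le1$ on single calls. If $C'\subseteq C$ and $A$ is optimal for $C$, then $A\cap C'$ shows $F(C')\le F(C)$. If $A_1,A_2$ are optimal for disjoint sets $C_1,C_2$, then submodularity and monotonicity give
\[
r(S^{A_1\cup A_2})-r(S)\le\bigl(r(S^{A_1})-r(S)\bigr)+\bigl(r(S^{A_2})-r(S)\bigr).
\]
Hence $F(C_1\cup C_2)\le F(C_1)+F(C_2)$. The function $x/(2+x)$ is increasing, so Lemma~\ref{lem:truncate} and \eqref{eq:drift} yield
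\[
c_r(S)\ge\sigma\,\E\min\{1,F(C)\}\ge\frac{\sigma K}{8N+K},
\]
as claimed. \qed

\subsection*{Proof of Lemma \ref{lem:order}}

Call an index $j\le n$ \emph{slow} if $w(S_j)<1/4$. The index $n$ is slow, since $w(V)=0$. The indices that are not slow contribute at most $4n$ to the sum.

Let $j<j'$ be consecutive slow indices. Let $u$ be node number $j+1$ and let $d$ be its degree. Every edge at $u$ has weight at least $1/d$. Since $u$ has a neighbor in $S_j$, we get $1/w(S_j)\le d$.

As $j$ is slow and $u\notin S_j$, fewer than $d/4$ neighbors of $u$ lie in $S_j$. As $j'$ is slow and $u\in S_{j'}$, fewer than $d/4$ lie outside $S_{j'}$. So $j'-j>d/2$, and therefore $1/w(S_j)\le2(j'-j)$. Summing, the slow indices below $n$ contribute at most $2n$. \qed

\end{document}
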